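\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Rice's formula for stationary\\
multivariate piecewise smooth processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider a stationary process in $\R^d$ that follows a vector field between
random jumps. A formula of Borovkov and Last identifies the intensity of its
continuous crossings of a surface with the flux of the stationary density
through that surface. We prove the formula by applying dominated convergence
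to a one-sided version of Kac's counting integral. The proof needs neither the
flow of the vector field, nor the coarea formula, nor Palm calculus. It also
gives a necessary and sufficient condition for the formula to hold, which shows
that jumps within the surface have to be either excluded from the original
statement or counted as crossings. Two examples illustrate this point.
\end{abstract}

\noindent
{\em Keywords:} Rice's formula, Kac's counting formula, surface crossings,
piecewise-deterministic process, stationarity

\vspace{0.1cm}
\noindent
2020 Mathematics Subject Classification: Primary 60G55; secondary 60G10.

\section{Introduction}

Rice's formula \cite{Rice} computes the mean rate at which a smooth stationary
process passes through a level from the joint law of the process and its
derivative at a single instant. Belyaev \cite{Bel} gave a version for smooth
vector processes crossing a surface. A standard route to such results is Kac's
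counting formula \cite{Kac}: if $y\in C^1[a,b]$ has only simple zeros and
$y(a)y(b)\ne0$, then the number of its zeros equals
\begin{align}\label{kac}
\lim_{h\to0+}\frac1{2h}\int_a^b|y'(t)|\,\I\{|y(t)|<h\}\,dt .
\end{align}

For processes that follow a vector field $\mu$ between random jumps, Borovkov
and Last obtained a Rice formula first in the univariate Markov case
\cite{BL08}, and then for stationary processes in $\R^d$
\cite[Theorem~2.3]{BL}. The latter result says that continuous crossings of a
surface $S$ with unit normal $n$ occur at rate $|\langle n,\mu\rangle|\,p$ per
unit area, where $p$ is the stationary density. Their proof transports $S$ by
the flow of $\mu$ and establishes the formula for almost all of the resulting
surfaces through a Jacobian computation. It then returns to $S$ by showing that
the crossing intensities converge. This last step takes two counting
inequalities, Campbell's theorem and a long-time limit.

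Dalmao and Mordecki \cite{DM} later treated non-stationary univariate
processes. The work closest to ours is that of Aza\"is and Genadot \cite{AG},
who use \eqref{kac} and a defining function of $S$ for non-stationary
multivariate processes. Their theorem does not contain that of \cite{BL}. It
concerns the total number of crossings of the compact boundary of a domain, and
it assumes a uniform bound on the number of crossings by integral curves, as
well as the absence of jumps both to and from~$S$.

We too start from Kac's integral and a defining function; the latter also
appears in \cite[Remark~2.11]{BL}. The simplification comes from replacing the
window $(-h,h)$ in \eqref{kac} by $(0,h)$ or $(-h,0)$. When $y'>0$, these
windows count the zeros in $[a,b)$ and $(a,b]$ respectively, with no condition
at the endpoints. Half-open intervals tile the time axis, so the counts add up
correctly along every path, wherever it jumps. A local test function makes a
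global bound on crossings unnecessary, and it reduces the geometry to Fubini's
theorem. One-sided windows themselves are familiar from the theory of local
times \cite[Chapter~VI]{RY}; for crossing numbers as occupation densities of
paths with jumps, see \cite{BY}.

The argument also shows that the statement in \cite{BL} needs a small
correction. Its hypotheses allow jumps from one point of $S$ to another, and
the formula is false when these occur. We prove it in all other cases, and we
prove it with no added hypothesis when such jumps are counted as crossings. All
references to \cite{BL} are to the arXiv version of September 2010; no claim is
made about the wording of the journal version.

Section~2 contains the model, the theorem and the proof. Section~3 gives two
examples with jumps within the surface.

\section{The main result}

Let $D\subset\R^d$ be open, let $\mu:D\to\R^d$ be a vector field, and let
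$X=\{X_t:t\ge0\}$ be a $D$-valued process. Its jumps, some of which may have
size zero, occur at the points $0<T_1<T_2<\cdots$ of a point process $N$. Put
$T_0:=0$. Our assumptions are as follows.

\begin{itemize}
\item[\bf (A.1)] $N$ is simple and stationary, has infinitely many points a.s.,
and $\BE N((0,1])<\infty$.

\item[\bf (A.2)] $\mu$ is continuous.

\item[\bf (A.3)] On each interval $[T_k,T_{k+1})$, $k\ge0$, the path of $X$
agrees with a $C^1$-curve $\xi:[T_k,T_{k+1}]\to D$ satisfying $\xi'=\mu(\xi)$.
The pair $(X,N)$ is stationary.

\item[\bf (A.4)] $S\subset D$ is a $(d-1)$-dimensional $C^1$-submanifold of
$\R^d$, with its boundary (if any) removed. It carries a continuous field $n$
of unit normals, and $\langle n,\mu\rangle\ne0$ on $S$.

\item[\bf (A.5)] On some neighbourhood of $S$, the law of $X_0$ has a
continuous density~$p$.
\end{itemize}

These are the assumptions of \cite{BL}, except that $\mu\in C^1(D)$ and
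condition \eqref{old} below are also imposed there. The surface need not be
closed, bounded or connected.

A time $s>0$ is a {\em continuous crossing\/} of $S$ if $X_{s-}=X_s\in S$ and
$X_t\notin S$ for all $t\ne s$ close enough to $s$. For Borel sets
$B\subset\R^d$ and $C\subset\R^d\times\R^d$, define the crossing intensity, the
jump intensity and the flux by
\begin{align*}
\nu_c(B)&:=\BE\,\#\{s\in(0,1]: s\text{ is a continuous crossing},\ X_s\in B\},\\
\pi_0(C)&:=\BE\,\#\{s\in(0,1]: X_{s-}\ne X_s,\ (X_{s-},X_s)\in C\},\\
\rho(B)&:=\int_{S\cap B}|\langle n(x),\mu(x)\rangle|\,p(x)\,\cH^{d-1}(dx),
\end{align*}
where $\cH^{d-1}$ denotes Hausdorff measure. By {\bf (A.1)}, $\pi_0$ is finite.
We write $S^c:=\R^d\setminus S$.

\begin{theorem}\label{main}
Suppose that {\bf (A.1)}--{\bf (A.5)} hold. Then, for all Borel sets
$B\subset S$,
\begin{align}\label{exact}
\rho(B)=\nu_c(B)+\pi_0(\R^d\times B)=\nu_c(B)+\pi_0(B\times\R^d).
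\end{align}
If, in addition,
\begin{align}\label{old}
\min\{\pi_0(S^c\times S),\,\pi_0(S\times S^c)\}=0,
\end{align}
then, for the same sets $B$,
\begin{align}\label{wide}
\rho(B)=\nu_c(B)+\pi_0(S\times B).
\end{align}
Rice's formula
\begin{align}\label{rice}
\nu_c(B)=\int_{S\cap B}|\langle n(x),\mu(x)\rangle|\,p(x)\,\cH^{d-1}(dx),
\qquad B\in\cB(\R^d),
\end{align}
holds if and only if \eqref{old} holds and $\pi_0(S\times S)=0$.
\end{theorem}

\begin{remark}\rm
Theorem~2.3 of \cite{BL} asserts \eqref{rice} under \eqref{old} alone.
Theorem~\ref{main} contains every case in which that assertion is true, and
Example~\ref{counter} shows that the remaining case does occur. The right-hand
side of \eqref{wide} is the intensity of the times $s$ with $X_{s-}\in S$ and
$X_s\in B$. Thus the assertion of \cite{BL} holds as it stands once jumps
within $S$ are counted as crossings.
\end{remark}

\begin{remark}\rm
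If $d=1$ and $S=\{u\}$, then $\pi_0(S\times S)=0$ by definition. In this case
\eqref{old} alone gives $\nu_c(\{u\})=|\mu(u)|p(u)$, which is
\cite[Theorem~2.5]{BL}.
\end{remark}

The key to the theorem is to count all visits to $S$, whether continuous or
not. For $B\in\cB(\R^d)$, put
\begin{align*}
\nu_+(B)&:=\BE\,\#\{t\in[0,1):X_t\in S\cap B\},\\
\nu_-(B)&:=\BE\,\#\{t\in(0,1]:X_{t-}\in S\cap B\}.
\end{align*}

\begin{proposition}\label{visits}
If {\bf (A.1)}--{\bf (A.5)} hold, then $\nu_+=\nu_-=\rho$.
\end{proposition}

\noindent{\sc Proof.}
Fix a point of $S$. Near it, $S$ is the graph of a $C^1$-function $\phi$. That
is, after relabelling the coordinates $x=(w,z)\in\R^{d-1}\times\R$, the point
has a bounded open neighbourhood $A\subset D$ with
$$
S\cap A=\{x\in A:f(x)=0\},\qquad f(w,z):=z-\phi(w).
$$
(For $d=1$, omit $w$ and the integrals over it.) Put
$v:=\langle\nabla f,\mu\rangle$. Shrinking $A$, and reversing the $z$-axis if
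necessary, we may assume that on $A$ we have $v>0$, $|\mu|\le c$ for a constant
$c$, and $p$ is continuous.

Countably many such sets $A$ cover $S$. It therefore suffices to prove that
$\int g\,d\nu_\pm=\int g\,d\rho<\infty$ for every continuous $g:\R^d\to[0,1]$
with compact support $K\subset A$. Products containing $g$ are read as zero
outside $A$. For $h\ne0$ of either sign, let
$$
Y_h:=\frac1{|h|}\int_0^1(gv)(X_t)\,\I\{0<f(X_t)/h<1\}\,dt .
$$

{\em The mean of $Y_h$.} Every $X_t$ has density $p$ on $A$, and $gvp$ is
continuous with compact support. By Fubini's theorem and the shift
$z=\phi(w)+u$,
\begin{align}\label{mean}
\BE Y_h=\frac1h\int_0^h\!\int(gvp)(w,\phi(w)+u)\,dw\,du
\ \longrightarrow\ \int(gvp)(w,\phi(w))\,dw
\end{align}
as $h\to0$. The limit is finite and equals $\int g\,d\rho$, because on the
graph $v=|\langle n,\mu\rangle|\,|\nabla f|$ and the area element is
$|\nabla f|\,dw$.

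{\em The pathwise limit of $Y_h$.} Choose a positive integer $m$ with
$c/m<\operatorname{dist}(K,\R^d\setminus A)$. Cut $[0,1]$ at the multiples of
$1/m$ and at the points of $N$, which gives at most $m+N((0,1])$ pieces. On a
piece $[a,b]$, let $\xi$ be the $C^1$-curve that equals $X$ on $[a,b)$, so that
$\xi(t)=X_{t-}$ on $(a,b]$. If $\xi$ misses $K$, the piece contributes nothing
to $Y_h$ or to the sums in \eqref{path} below.

If $\xi$ meets $K$, then it lies entirely in $A$, since its speed there is at
most $c$ and $b-a\le1/m$. Hence $u=f(\xi(t))$ has derivative $v(\xi(t))>0$ and
maps $[a,b]$ increasingly onto an interval $[\alpha,\beta]$. Define $\gamma$ on
this interval by $\gamma(f(\xi(t))):=g(\xi(t))$, and put $\gamma:=0$ elsewhere.
Substituting $u$ for $t$, we see that the piece contributes
$h^{-1}\int_0^h\gamma(u)\,du$ to $Y_h$. This number lies in $[0,1]$. As
$\gamma$ is continuous on $[\alpha,\beta]$, its limits for $h\to0+$ and
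$h\to0-$ are, respectively,
\begin{align*}
\gamma(0)\,\I\{\alpha\le0<\beta\}&=\sum_{t\in[a,b)}(g\I_S)(X_t),\\
\gamma(0)\,\I\{\alpha<0\le\beta\}&=\sum_{t\in(a,b]}(g\I_S)(X_{t-}).
\end{align*}
Adding up the pieces, we obtain $0\le Y_h\le m+N((0,1])$ and
\begin{align}\label{path}
\lim_{h\to0+}Y_h=\sum_{t\in[0,1)}(g\I_S)(X_t),\qquad
\lim_{h\to0-}Y_h=\sum_{t\in(0,1]}(g\I_S)(X_{t-}).
\end{align}
(In particular these sums are measurable, and by a monotone class argument so
are the counts defining $\nu_\pm$.) The bound is integrable by {\bf (A.1)}, so
dominated convergence and \eqref{mean} give $\int g\,d\nu_\pm=\int g\,d\rho$.
\qed

\medskip
\noindent{\sc Proof of Theorem \ref{main}.}
Suppose that $X_{s-}=X_s\in S$, and take $A$ and $f$ as above at the point
$X_s$. For $t$ near $s$ the path is continuous and lies in $A$, so $f(X_t)$ is
strictly increasing. Hence $s$ is a continuous crossing.

For $B\subset S$, the times $t>0$ with $X_t\in B$ therefore split into the
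continuous crossings in $B$ and the non-zero jumps ending in $B$. Likewise, the
times with $X_{t-}\in B$ split into the same crossings and the non-zero jumps
starting in $B$. Since $S$ is Lebesgue null, {\bf (A.5)} gives
$X_0,X_1\notin S$ a.s., so $[0,1)$ may be replaced by $(0,1]$ in the definition
of $\nu_+$. Proposition~\ref{visits} now reads as \eqref{exact}.

For compact $B\subset S$ we have $\nu_c(B)\le\rho(B)<\infty$, so \eqref{exact}
yields
$$
\pi_0(\R^d\times B)=\rho(B)-\nu_c(B)=\pi_0(B\times\R^d).
$$
Let such sets increase to $S$ and subtract $\pi_0(S\times S)$ from the outer
terms. This shows that the two numbers in \eqref{old} are equal. Under
\eqref{old} both vanish, and \eqref{wide} follows. Finally, by the last display
and \eqref{exact}, $\nu_c=\rho$ if and only if $\pi_0(\R^d\times S)=0$, that
is, if and only if $\pi_0(S^c\times S)=\pi_0(S\times S)=0$.
\qed

\begin{remark}\rm
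The symmetric window in \eqref{kac} corresponds to $(Y_h+Y_{-h})/2$ and gives
only $\nu_++\nu_-=2\rho$. That is enough when jumps to and from $S$ are both
ruled out in advance, as in \cite{AG}. Keeping the two sides apart is what
handles the either--or condition \eqref{old}.
\end{remark}

\begin{remark}\rm
The method also covers the variant in \cite[Remark~2.4]{BL}. There $\mu$ is
$C^1$, so that it has a $C^1$ local flow $q$, while $p$ is only bounded near
$S$ with $\lim_{u\to0+}p(q(x,u))=p(x)$ for $x\in S$. The map
$\psi(w,u):=q((w,\phi(w)),u)$ has Jacobian of modulus
$|J\psi|=|\langle n,\mu\rangle|(1+|\nabla\phi|^2)^{1/2}>0$ at $u=0$, so it is
locally invertible. Shrink $A$ and take for $f$ the last coordinate of
$\psi^{-1}$. Then $v=1$, the pathwise step is unchanged, and bounded
convergence gives
$$
\BE Y_h=\frac1h\int_0^h\!\int(gp)(\psi)\,|J\psi|\,dw\,du
\ \longrightarrow\ \int g\,d\rho,\qquad h\to0+ .
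$$
Thus $\nu_+=\rho$, and the first equality in \eqref{exact} remains valid.
\end{remark}

\section{Examples}

The first example shows that the term $\pi_0(S\times B)$ in \eqref{wide} cannot
be dropped. The second shows how it arises in an application.

\begin{example}\label{counter}\rm
Let $D=\R^2$, $\mu\equiv(1,0)$ and $S=\{0\}\times\R$. Take independent random
variables $U,Z_0,Z_1,\ldots$, with $U$ uniform on $[0,2)$ and each $Z_k$
standard normal. Put
$$
X_t:=\bigl(((U+t)\bmod 2)-1,\ Z_{\lfloor U+t\rfloor}\bigr),
$$
and let $N$ consist of the times $t>0$ at which $U+t$ is an integer. The pair
$(X,N)$ is stationary, and on the strip $|x_1|<1$ the density of $X_0$ is
$p(x)=\frac12(2\pi)^{-1/2}e^{-x_2^2/2}$. So {\bf (A.1)}--{\bf (A.5)} hold, with
a smooth $\mu$.

When $U+t$ is even, the process jumps from the line $x_1=1$ to the line
$x_1=-1$. When $U+t$ is odd, it a.s.\ jumps between two distinct points of $S$,
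and these are its only visits to $S$. Both numbers in \eqref{old} vanish, so
all hypotheses of \cite[Theorem~2.3]{BL} are met. However,
$$
\nu_c(S)=0,\qquad \rho(S)=\pi_0(S\times S)=\tfrac12 .
$$
In the proof in \cite{BL}, such paths are missed by the upper bound for the
number of crossings of the transported surface. They enter the layer between
the two surfaces neither by a continuous crossing nor by a jump from outside
the layer.
\end{example}

\begin{example}\rm
In the queueing network of \cite[Example~3.1]{BL}, the positive parts of the
coordinates of $X$ are the workloads of $d$ servers. Let $S=\{x:x_i=0\}$, and
assume {\bf (A.1)}--{\bf (A.5)} with $\mu_i<0$ on $S$. Server $i$ works off its
load at the times $t$ with $X_{t-}\in S$. If the customer just served moves on
to a node $j\ne i$, then $x_j$ jumps while $x_i$ remains zero. This is a jump
within $S$, so it is not a continuous crossing. It is nevertheless counted by
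$\nu_-$. By Proposition~\ref{visits}, the rate at which server $i$ works off
its load with $X_{t-}\in B$ is
$$
\nu_-(B)=\int_{S\cap B}|\mu_i(x)|\,p(x)\,\cH^{d-1}(dx),\qquad B\in\cB(\R^d).
$$
The expression obtained in \cite{BL} thus keeps its queueing interpretation,
and no condition on $\pi_0$ is needed for it.
\end{example}

\end{document}
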